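# Boundedness and decay of infinite energy solutions of the 2D Navier–Stokes equation

Claude

*Autonomous unpublished manuscript*

**Résumé.** Pour toute donnée dans l'adhérence de la classe de Schwartz dans $\partial BMO$, la solution globale des équations de Navier–Stokes dans le plan reste bornée dans $\partial BMO$ et y tend vers zéro. L'existence et la borne s'étendent à un voisinage uniforme de $\dot B^0_{2,\infty}$. Des contre-exemples limitent toute extension à $\partial BMO$ entier.

**Abstract.** For every datum in the closure of the Schwartz class in $\partial BMO$, we prove that the global solution of the planar Navier–Stokes equations stays bounded in $\partial BMO$ and tends to zero there. This replaces Germain's bound $C(\delta)(1+t^\delta)$. Existence and a uniform bound extend to all data within a fixed distance of $\dot B^0_{2,\infty}$. For general data in $\partial BMO$, the classical solution can be unbounded in time, or can fail to exist in the Koch–Tataru class.

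## 1 Introduction

### 1.1 The Navier–Stokes equations

We consider a viscous incompressible fluid filling the plane:
$$
(NS)\qquad \partial_tu-\Delta u+u\cdot\nabla u=-\nabla p,\qquad \operatorname{div}u=0,\qquad u_{|t=0}=u_0 .
$$
Initial velocities are always divergence free. A *solution* is a solution of the integral equation
$$
u=e^{t\Delta}u_0-B(u,u),\qquad B(u,v)=\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}(u\otimes v)\,ds, \tag{1}
$$
where $\mathbb P$ is the Leray projector. The kernel of $e^{t\Delta}\mathbb P\operatorname{div}$ is $O((\sqrt t+|x|)^{-3})$.

We write $\|\cdot\|_p$ for Lebesgue norms, $D(x,r)$ for discs, $\Gamma_t$ for the heat kernel and $\mathcal M$ for the centred maximal function. We set $H^\infty=\bigcap_sH^s$. The letter $C$ denotes absolute constants, unless a dependence is shown.

### 1.2 Critical spaces for the initial data

Let
$$
\|u\|_{\mathcal C,T}^2=\sup_{x,\ r^2<T}\frac1{\pi r^2}\int_0^{r^2}\!\!\int_{D(x,r)}|u|^2 .
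$$
The space $\partial BMO$, also written $BMO^{-1}$, consists of the divergences of $BMO$ fields. Its norm is $\|f\|_*=\|e^{t\Delta}f\|_{\mathcal C,\infty}$, and $\overline{\mathcal S}$ is the closure of the Schwartz class for this norm.

Let $f_j$ be the part of $f$ with frequencies $2^j\le|\xi|<2^{j+1}$. We use the norm $\|f\|_{\dot B}=\sup_j\|f_j\|_2$ on $\dot B^0_{2,\infty}$, and write $\Delta_j$ for the usual smooth dyadic blocks. For $2<p<\infty$,
$$
L^2\hookrightarrow\dot B^0_{2,\infty}\hookrightarrow\dot B^{-1+2/p}_{p,\infty}\hookrightarrow\partial BMO\hookrightarrow\dot B^{-1}_{\infty,\infty}. \tag{2}
$$
Summing Bernstein's inequalities over dyadic blocks gives, for divergence free $u$,
$$
\|u\|_4^2\le C\|u\|_{\dot B}\|\nabla u\|_2,\qquad \|u\|_\infty^2\le C\|u\|_*\|\operatorname{curl}u\|_\infty . \tag{3}
$$

### 1.3 Solutions of Leray, and of Koch and Tataru

A datum $u_0\in L^2$ has a unique weak solution $S(t)u_0$ in $L^\infty L^2\cap L^2\dot H^1$ [17]. It lies in $C^1([0,\infty);H^\infty)$ if $u_0\in H^\infty$.

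A bounded datum has a global solution, bounded on finite time intervals [13]. Bounded solutions are smooth for $t>0$, with derivative bounds depending only on the sup norm and the elapsed time. Their vorticity obeys the maximum principle.

For $0<T\le\infty$, let
$$
\|u\|_{X_T}=\sup_{t<T}\sqrt t\|u(t)\|_\infty+\sup_{t<T}t\|\nabla u(t)\|_\infty+\|u\|_{\mathcal C,T}.
$$

**Theorem A** (Koch–Tataru [16], in the form recalled in [12]). *There is $\eta>0$ such that, for $t\le T$,*
$$
\|e^{t\Delta}f\|_{X_\infty}\le C\|f\|_*,\quad \|B(u,v)\|_{X_T}\le\eta\|u\|_{X_T}\|v\|_{X_T},\quad \|B(u,v)(t)\|_*\le C\|u\|_{X_T}\|v\|_{X_T}.
$$
*If $\|e^{t\Delta}u_0\|_{X_T}<1/(4\eta)$, there is a solution with $\|u\|_{X_T}\le2\|e^{t\Delta}u_0\|_{X_T}$.*

Germain's class $\mathcal E$ consists of the fields $u$ such that $\|u\|_{\mathcal C,T}<\infty$ for all finite $T$, and $\lim_{\delta\to0}\|u(\tau+\cdot)\|_{X_\delta}<1/(2\eta)$ for all $\tau\ge0$. It contains the solutions of Theorem A and the solutions that are bounded on finite time intervals.

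### 1.4 Large data

**Theorem B** (Germain [12]). *Two solutions in $\mathcal E$ with the same datum in $\partial BMO$ coincide. If $u_0\in\overline{\mathcal S}$, there is a global solution in $\mathcal E$, and $\|u(t)\|_*\le C(u_0,\delta)(1+t^\delta)$ for every $\delta>0$.*

The proof uses the splitting method of C. P. Calderón [4] and of Gallagher and Planchon [11], who treated Besov spaces with finite indices. The published version of [12] proves decay for data in certain spaces $\dot B^{-1+2/p}_{p,q}$. Large finite energy perturbations of small data in $L^{2,\infty}$ are studied in [15]. In three dimensions, global solutions with data in $\overline{\mathcal S}$ tend to zero [2]. That argument relies on the energy being supercritical, which is not the case in the plane. To our knowledge, even boundedness in Theorem B has remained open.

Outside $\overline{\mathcal S}$, large self-similar and discretely self-similar planar solutions were constructed recently [1, 14]. Uniqueness fails for large data in $\partial BMO$ [5, 8, 18], and [6] gives another construction of smooth solutions from infinite energy data. Palasek [19] showed that no a priori bound in $\partial BMO$ holds on $\mathbb T^3$.

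Section 2 removes the growth in Theorem B and enlarges the class of data. Section 3 shows that some restriction on the data is necessary.

## 2 Study of $(NS)$ for $u_0$ close to $L^2$ or to $\dot B^0_{2,\infty}$

### 2.1 Main results

There is an absolute constant $\epsilon_0>0$ for which the next two theorems hold. In both, $v_0$ and $w_0$ are divergence free.

**Theorem 1.** *Let $u_0=v_0+w_0$, with $v_0\in L^2$ and $\|w_0\|_*\le\epsilon_0$. Then $(NS)$ has a global solution $u$, unique in $\mathcal E$. It belongs to $X_\infty$, and*
$$
\sup_{t>0}\|u(t)\|_*\le C\big(\|v_0\|_2+\|w_0\|_*\big),\qquad \lim_{t\to\infty}\|u(t)-W(t)\|_2=0, \tag{4}
$$
*where $W$ is the Koch–Tataru solution with datum $w_0$.*

*In particular, for every $u_0\in\overline{\mathcal S}$, the solution of Theorem B is bounded in $\partial BMO$, and*
$$
\|u(t)\|_*+\sqrt t\,\|u(t)\|_\infty\longrightarrow0\qquad(t\to\infty). \tag{5}
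$$

**Theorem 2.** *Let $u_0=v_0+w_0$, with $A=\|v_0\|_{\dot B}<\infty$ and $\|w_0\|_*\le\epsilon_0$. Then $(NS)$ has a global solution, smooth for $t>0$, with*
$$
\sup_{t>0}\|u(t)\|_*\le C\big(A+A^2+\|w_0\|_*\big),\qquad \|u\|_{X_\infty}\le C(A).
$$

**Remarks.**

- No rate of decay holds in (5). For $L^2$ data with radial vorticity, $u=e^{t\Delta}u_0$. By scaling, the norm of $e^{t\Delta}$ from these data to $\partial BMO$ is independent of $t$, so the Banach–Steinhaus theorem excludes any rate.
- Theorem 2 covers every datum at distance less than $\epsilon_0$ from the divergence free fields of $\dot B^{-1+2/p}_{p,\infty}$, for $2<p<\infty$. Indeed, let $f$ be such a field, of norm one, and cut $\Delta_jf$ at the height $\sigma2^j$. The upper part has $L^2$ norm at most $\sigma^{1-p/2}$. The lower part has $L^{2p}$ norm at most $\sigma^{1/2}2^{j(1-1/p)}$. Localize both parts in frequency again, apply $\mathbb P$, and sum over $j$. By (2), $f$ lies within $C_p\sigma^{1/2}$ of $\dot B^0_{2,\infty}$, and $\sigma$ is arbitrary.

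The loss $t^\delta$ in [12] comes from the term $\int(v\cdot\nabla v)\cdot W$ in the energy balance of $v=u-W$. This term arises because $W$ is not carried along by $v$. We therefore change the splitting, and proceed as follows.

1. We write the small part as a first order operator applied to a bounded potential. The potential is transported by $v$, and damped where $\nabla v$ is large. Then $v$ solves $(NS)$ with a force that its own dissipation absorbs.
2. We estimate such a $v$ in $\dot B^0_{2,\infty}$.
3. We pass from smooth data to general data.
4. We study large times when $v_0\in L^2$.

The use of a maximal function to control the stretching by a non-Lipschitz field is in the spirit of Crippa and De Lellis [9].

### 2.2 Splitting of the solution

For $G=(g_0,g_1,g_2,F)$ with values in $\mathbb R^3\times\mathbb R^{2\times2}$, set
$$
LG=\nabla^\perp(g_0+R_1g_1+R_2g_2)+\mathbb P\operatorname{div}F,\qquad Q(w)=(0,0,0,-w\otimes w),
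$$
where $R_1,R_2$ are the Riesz transforms. The symbol of $L$ is homogeneous of degree one and smooth away from the origin. The range of $L$ is divergence free, so $L^*$ annihilates gradients. Moreover $LQ(w)=-\mathbb P\operatorname{div}(w\otimes w)$.

**Lemma 2.1.**

(a) *$\|LG\|_*\le C\|G\|_\infty$. Every divergence free $w_0\in\partial BMO$ equals $LG_0$ for some $G_0$ with $\|G_0\|_\infty\le C\|w_0\|_*$.*

(b) *$\|LG\|_\infty\le C\|G\|_\infty^{1/2}\|\nabla^2G\|_\infty^{1/2}$ and $\|LG\|_{\dot C^{1/2}}\le C\|G\|_\infty^{1/4}\|\nabla^2G\|_\infty^{3/4}$.*

(c) *$\|[L^*,b]f\|_1\le C\|\nabla b\|_2\|f\|_2$ for $b,f\in H^\infty$, with $b$ scalar.*

(d) *For $G\in H^\infty$ and $\tau>0$, we have pointwise $e^{\tau\Delta}|LG|^2\le Ce^{\tau\Delta}|\nabla G|^2+C\|G\|_\infty^2/\tau$.*

The proof is in the appendix.

**Proposition 2.2.** *There is $\epsilon_1>0$ with the following property. Let $v_0,G_0\in H^\infty$, with $\operatorname{div}v_0=0$ and $\|G_0\|_\infty\le\epsilon\le\epsilon_1$. Then $u(t)=S(t)(v_0+LG_0)$ can be written $u=v+LG$, where $v,G\in C^1([0,\infty);H^\infty)$ have initial values $v_0,G_0$, and*
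$$
\|G(t)\|_\infty\le2\epsilon,\qquad \sqrt t\,\|LG(t)\|_\infty\le C\epsilon, \tag{6}
$$
$$
\|\partial_tv-\Delta v+\mathbb P(v\cdot\nabla v)\|_{\dot H^{-1}}\le C\epsilon\|\nabla v\|_2, \tag{7}
$$
$$
\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\,ds\le\|v_0\|_2^2. \tag{8}
$$

*Proof.* If $\epsilon=0$, take $G=0$. Otherwise choose $t_0>0$ with $t_0\|\nabla^2G_0\|_\infty\le\epsilon$, and translate time so that the initial time is $t_0$. This only strengthens (6).

Let $\kappa(x)=c\,e^{-\sqrt{1+|x|^2}}$ have integral one, and let $\kappa_t(x)=t^{-1}\kappa(x/\sqrt t)$. For a large constant $\Lambda$, we define $G$ by
$$
\begin{gathered}
\partial_tG-\Delta G+b\cdot\nabla G+\Lambda\alpha G=Q(w),\qquad G(t_0)=G_0,\\
w=LG,\qquad v=u-w,\qquad b=\kappa_t*v,\qquad \alpha=\kappa_t*\mathcal M|\nabla v| .
\end{gathered}\tag{9}
$$
Since $u$ is known, this is a semilinear heat equation for $G$. Its nonlinearity is continuous in $t$ and locally Lipschitz from $H^s$ to $H^{s-1}$, for every integer $s\ge3$. It therefore has a maximal solution with values in $H^\infty$.

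We have $|\nabla^k\kappa|\le C_k\kappa$ and $\kappa(y)\le e^{|x-y|}\kappa(x)$. Hence
$$
\begin{gathered}
\mathcal M|\nabla b|\le\alpha,\qquad \alpha(y)\le e^{|x-y|/\sqrt t}\alpha(x),\\
|\nabla b|+\sqrt t|\nabla^2b|+\sqrt t|\nabla\alpha|+t|\nabla^2\alpha|\le C\alpha .
\end{gathered}\tag{10}
$$
Also $\operatorname{div}b=0$, and the maximal theorem gives
$$
\|\nabla b\|_2+\|\alpha\|_2+t^{-1/2}\|v-b\|_2\le C\|\nabla v\|_2,\qquad \|b\|_4\le\|v\|_4. \tag{11}
$$
The next lemma is the main point. We postpone its proof to the end of this subsection.

**Lemma 2.3.** *There are absolute constants $K$ and $\Lambda$ such that, for $\epsilon$ small enough and as long as $G$ exists,*
$$
\|G(t)\|_\infty\le2\epsilon,\qquad t\|\nabla^2G(t)\|_\infty\le K\epsilon. \tag{12}
$$

With Lemma 2.1(b), this gives (6). Subtracting the equation of $w=LG$ from that of $u$, we find
$$
f:=\partial_tv-\Delta v+\mathbb P(v\cdot\nabla v)=-\mathbb P(w\cdot\nabla v+v\cdot\nabla w)+L(b\cdot\nabla G+\Lambda\alpha G).
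$$
Let $z\in H^\infty$ be divergence free. We sum over repeated indices. Since $L^*\nabla v_i=0$,
$$
\langle w\cdot\nabla v,z\rangle=\langle G,L^*(z_i\nabla v_i)\rangle=\langle G,[L^*,z_i]\nabla v_i\rangle .
$$
Integration by parts gives
$$
\langle -v\cdot\nabla w+L(b\cdot\nabla G),z\rangle=\langle w,(v-b)\cdot\nabla z\rangle+\langle G,[L^*,b_k]\partial_kz\rangle .
$$
Finally, $|\langle L(\alpha G),z\rangle|\le C\|G\|_\infty\|\alpha\|_2\|\nabla z\|_2$. By Lemma 2.1(c), (6) and (11), every term is at most $C\epsilon\|\nabla v\|_2\|\nabla z\|_2$. This proves (7). Taking $z=v$ gives (8) when $\epsilon_1$ is small.

It remains to see that $G$ is global. In each $W^{s,\infty}$, the fields $b$ and $\alpha$ are bounded by multiples of $\|v\|_2$ and $\|\nabla v\|_2$ respectively. Also $\|Q(w)\|_{H^{s-1}}\le C_s\|w\|_\infty\|G\|_{H^s}$. The $H^s$ energy estimate for (9) thus gives
$$
\frac d{dt}\|G\|_{H^s}^2\le C(s,t_0,\|v_0\|_2)\,(1+\|\nabla v\|_2^2)\,\|G\|_{H^s}^2 .
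$$
By (8), there is no blow-up. ∎

*Proof of Lemma 2.3.* We measure $\nabla^2G$ by its largest component. We choose first $K>1$, then $\Lambda$, then $\epsilon$. Here $C$ is independent of all three, and $C_K$ depends only on $K$.

Both inequalities in (12) are strict at $t_0$. By continuity, it suffices to assume (12) on $[t_0,T]$ and to prove strict inequalities at $T$. On this interval, interpolation and Lemma 2.1(b) give
$$
\|\nabla G\|_\infty\le C\sqrt K\epsilon\,t^{-1/2},\qquad \|w\|_\infty\le C_K\epsilon\,t^{-1/2},\qquad \|Q(w)\|_{\dot C^{1/2}}\le C_K\epsilon^2t^{-5/4}. \tag{13}
$$
Write $\tau=T-t$. We apply the maximum principle of Lemma 5.1 twice.

*Step 1: the bound on $G$.* Let $N(t,x)=e^{\tau\Delta}|G(t)|^2(x)$. Then $N(t_0,\cdot)\le\epsilon^2$ and
$$
\partial_tN=e^{\tau\Delta}\big(2G\cdot Q(w)-2|\nabla G|^2\big)-e^{\tau\Delta}\big(b\cdot\nabla|G|^2+2\Lambda\alpha|G|^2\big). \tag{14}
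$$
The first term is at most $e^{\tau\Delta}(4\epsilon|w|^2-2|\nabla G|^2)$. This is at most $C\epsilon^3/\tau$ by Lemma 2.1(d), for small $\epsilon$. It is also at most $C_K\epsilon^3/t$ by (13). Since $\max(t,\tau)\ge T/2$, it is at most $C_K\epsilon^3/T$.

Now let $x$ be a maximum point of $N(t,\cdot)$ at which $N\ge\epsilon^2$. Put
$$
\mu=\sup_{r\ge\sqrt\tau}\frac1{\pi r^2}\int_{D(x,r)}|\nabla b|,
$$
and let $\bar b$ be the mean of $b$ on $D(x,\sqrt\tau)$. By Poincaré's inequality on successive discs, the mean of $|b-\bar b|$ on $D(x,2^k\sqrt\tau)$ is at most $C2^k\sqrt\tau\,\mu$. Since $\nabla N(t,x)=0$, we may replace $b$ by $b-\bar b$. As $\operatorname{div}b=0$, we obtain
$$
\big|e^{\tau\Delta}(b\cdot\nabla|G|^2)(x)\big|\le4\epsilon^2\int|\nabla\Gamma_\tau(x-y)|\,|b(y)-\bar b|\,dy\le C\epsilon^2\mu .
$$
On $D(x,3\sqrt\tau)$ we have $\alpha\ge\mathcal M|\nabla b|\ge\mu/16$. Outside this disc, $\Gamma_\tau(x-\cdot)$ has mass $e^{-9/4}<1/8$. Hence
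$$
e^{\tau\Delta}(\alpha|G|^2)(x)\ge\frac\mu{16}\Big(\epsilon^2-\frac{4\epsilon^2}8\Big)=\frac{\epsilon^2\mu}{32}.
$$
For large $\Lambda$, the damping therefore dominates the transport in (14), and $\partial_tN(t,x)\le C_K\epsilon^3/T$. Lemma 5.1 gives $\|G(T)\|_\infty^2\le\epsilon^2+C_K\epsilon^3<4\epsilon^2$.

*Step 2: the bound on $\nabla^2G$.* We work on $[t_1,T]$ with $t_1=\max(t_0,T/2)$, so that $\tau\le t$. Let $g$ be a component of $G$ or of $-G$, and let $N=e^{\tau\Delta}\partial_i\partial_jg$.

We have $N(t_1,\cdot)\le C\epsilon/T$. This follows from the choice of $t_0$ if $t_1=t_0$, and from heat smoothing if $t_1=T/2$. So $N(t_1,\cdot)\le\ell:=K\epsilon/(4T)$ if $K$ is large. By (13), the source $Q(w)$ contributes at most $C_K\epsilon^2\tau^{-3/4}T^{-5/4}$ to $\partial_tN$.

Let $x$ be a maximum point at which $N\ge\ell$. Freeze the constants $\bar b=b(x)$ and $\bar\alpha=\alpha(x)$. Using $\nabla N(t,x)=0$, we have at the point $x$
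$$
\begin{aligned}
e^{\tau\Delta}\partial_i\partial_j(b\cdot\nabla g)&=e^{\tau\Delta}\partial_i(\partial_jb\cdot\nabla g)+\partial_ie^{\tau\Delta}\big((b-\bar b)\cdot\nabla\partial_jg\big),\\
e^{\tau\Delta}\partial_i\partial_j(\alpha g)-\bar\alpha N&=e^{\tau\Delta}\partial_i(g\,\partial_j\alpha)+\partial_ie^{\tau\Delta}\big((\alpha-\bar\alpha)\partial_jg\big).
\end{aligned}
$$
By (10),
$$
|b(y)-\bar b|+\sqrt t\,|\alpha(y)-\bar\alpha|\le C|y-x|e^{|y-x|/\sqrt t}\,\bar\alpha .
$$
Since $\tau\le t$, we also have $\int(\Gamma_\tau+|y||\nabla\Gamma_\tau|)e^{|y|/\sqrt t}dy\le C$. By (10), (12) and (13), the two right-hand sides above are therefore bounded by $CK\epsilon\bar\alpha/T$ and $C\sqrt K\epsilon\bar\alpha/T$ respectively. Transport and damping together contribute to $\partial_tN$ at most
$$
\frac{\epsilon\bar\alpha}T\Big(CK-\Lambda\big(K/4-C\sqrt K\big)\Big).
$$
This is nonpositive if $K$, and then $\Lambda$, are large. Lemma 5.1 gives $T\|\nabla^2G(T)\|_\infty\le K\epsilon/4+C_K\epsilon^2<K\epsilon$. ∎

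### 2.3 An a priori estimate in $\dot B^0_{2,\infty}$

**Proposition 2.4.** *There is $\delta>0$ with the following property. Let $v\in C^1([0,\infty);H^\infty)$ be divergence free, with $\|v(0)\|_{\dot B}\le A$ and*
$$
\|\partial_tv-\Delta v+\mathbb P(v\cdot\nabla v)\|_{\dot H^{-1}}\le\delta\|\nabla v\|_2 .
$$
*Then, for all $t>0$,*
$$
\|v(t)\|_{\dot B}^2+\int_t^{4t}\|\nabla v\|_2^2\,ds\le CA^2(1+A^2).
$$

*Proof.* For an integer $n\ge1$, define $Y=Y(T)$ by
$$
Y^2=\sup_{t\le T}\|v(t)\|_{\dot B}^2+\sup_{\tau>0}\int_{[\tau,4^n\tau]\cap[0,T]}\|\nabla v\|_2^2\,ds .
$$
This is continuous in $T$, and $Y(0)\le A$. We claim that, for an absolute $C_1\ge1$, the inequality $Y\le\delta n$ implies
$$
Y^2\le C_1Z,\qquad Z:=nA^2+(\delta+n^24^{-n})Y^2. \tag{15}
$$
Granting this, fix $\delta=1/(4C_1)$. Choose $n\le C(1+A^2)$ with $C_1n^24^{-n}\le1/4$ and $\delta^2n>2C_1A^2$. Then $Y\le\delta n$ implies $Y^2\le2C_1nA^2<\delta^2n^2$, and the proposition follows by continuity.

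*Low frequencies.* By (3), $\|\partial_tv-\Delta v\|_{\dot H^{-1}}\le Cn\|\nabla v\|_2$. Summing over dyadic time intervals gives $\int_0^t\|\nabla v\|_2\le CY\sqrt t$. Duhamel's formula yields
$$
\|v_j(t)\|_2\le A+Cn2^j\sqrt t\,Y\qquad(t\le T). \tag{16}
$$

*Weighted energies.* Let $0\le p_j\le1$ satisfy $|p_{j+1}-p_j|\le1/n$. By antisymmetry,
$$
\Big\langle v\cdot\nabla v,\sum_kp_kv_k\Big\rangle=\sum_{j<k}(p_k-p_j)\langle v\cdot\nabla v_j,v_k\rangle .
$$
If $k-j\le2$, only the frequencies below $2^{k+2}$ of the first factor contribute. That part has sup norm at most $C2^kY$, so the bracket is at most $CY\|\nabla v_j\|_2\|\nabla v_k\|_2$.

If $k-j>2$, only the $v_i$ with $|i-k|\le1$ contribute. Since $\|\nabla v_j\|_\infty\le C4^jY$, the bracket is at most $C4^{j-k}Y\sum_{|i-k|\le1}\|\nabla v_i\|_2^2$.

The whole sum is thus at most $C(Y/n)\|\nabla v\|_2^2$. Therefore
$$
\frac d{dt}\sum_jp_j\|v_j\|_2^2+2\sum_jp_j\|\nabla v_j\|_2^2\le C\delta\|\nabla v\|_2^2. \tag{17}
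$$

*Proof of (15).* Fix $\tau\in(0,T]$, and let $J$ be the integer with $1\le4^J\tau<4$. Choose $s\in[\tau/2,\tau]$ with $\tau\|\nabla v(s)\|_2^2\le2Y^2$.

First take $p_j=1$ for $-3n\le j-J\le n$, and $p_j=0$ for $j-J\le-4n$ or $j-J\ge2n$. By (16), the weighted energy at time $4^{-3n}\tau$ is at most $CZ$. By (17), the same holds at time $s$. The choice of $s$ also gives $\sum_{j>J+n}\|v_j(s)\|_2^2\le2\cdot4^{-n}Y^2$. Hence
$$
\sum_{j\ge J-3n}\|v_j(s)\|_2^2\le CZ .
$$
Next take $p_j=1$ for $j\ge J-2n$, and $p_j=0$ for $j\le J-3n$. Integrate (17) from time $s$. The frequencies $j\ge J-2n$ then contribute at most $CZ$ to
$$
\|v(\tau)\|_{\dot B}^2+\int_\tau^{\min(4^n\tau,T)}\|\nabla v\|_2^2\,dt .
$$
For $j<J-2n$, (16) gives $\|v_j(\tau)\|_2^2\le CZ$. These frequencies contribute at most $C4^n\tau\,4^{J-2n}Y^2\le CZ$ to the integral. Taking suprema over $\tau$ proves (15). ∎

### 2.4 Construction of the solution

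We prove Theorem 2. By Lemma 2.1(a), $w_0=LG_0$ with $\epsilon:=\|G_0\|_\infty\le C\|w_0\|_*$. Take a cutoff $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Set
$$
v_0^k=\sum_{|j|\le k}(v_0)_j,\qquad G_0^k=\chi(\cdot/k)\,e^{\Delta/k}G_0 .
$$
These belong to $H^\infty$. We have $\|G_0^k\|_\infty\le\epsilon$ and $G_0^k\to G_0$ in $L^2_{loc}$. Hence $u_0^k:=v_0^k+LG_0^k\to u_0$ in $\mathcal S'$.

For small $\epsilon_0$, Propositions 2.2 and 2.4 apply to the corresponding solutions $u^k=v^k+LG^k$. With $Y=C(A+A^2)$, they give, using (2) and (3),
$$
\|u^k(t)\|_*\le C(Y+\epsilon),\qquad \int_0^t\|\nabla v^k\|_2\le CY\sqrt t,\qquad \int_0^t\|v^k\|_4^2\le CY^2\sqrt t. \tag{18}
$$

*Pointwise bounds.* Given $t>0$, choose $s\in[t/4,t/2]$ with $\|\nabla v^k(s)\|_2\le CYt^{-1/2}$. Then $\|v^k(s)\|_4\le CYt^{-1/4}$. Together with (6), this yields
$$
\|e^{\sigma\Delta}u^k(s)\|_\infty\le C(1+Y)(t\sigma)^{-1/4}\qquad(0<\sigma\le t).
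$$
The free evolution of $u^k(s)$ therefore has norm at most $C(1+Y)\theta^{1/4}$ in $X_{\theta t}$.

Take $\theta=c(1+Y)^{-4}$ with $c$ small. Theorem A and uniqueness bound the vorticity at time $s+\theta t\le t$ by $C/(\theta t)$. The maximum principle then gives
$$
t\,\|\operatorname{curl}u^k(t)\|_\infty\le C(1+Y)^4. \tag{19}
$$
By (3) and (18), $\sqrt t\|u^k(t)\|_\infty\le C(A)$. Parabolic smoothing gives the corresponding scale invariant bounds on all derivatives.

*Bounds near $t=0$.* Let $\phi=\Gamma_{r^2}(\cdot-x_0)$, so that $\|\phi\|_2\le C/r$ and $\int|\nabla\phi|^2/\phi\le C/r^2$. Let $H$ be a Lipschitz field, independent of time, with $\|H\|_\infty\le\epsilon$. Multiply (9) by $\phi\,(G^k-H)$ and integrate.

The term $Q$ is absorbed by Lemma 2.1(d). The transport term is at most $\frac18\int\phi|\nabla G^k|^2+C\int\phi|b|^2$, and the damping term is at most $C\int\phi\alpha$. By (11),
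$$
\frac d{dt}\int\phi|G^k-H|^2+\int\phi|\nabla G^k|^2\le C\Big(\|\nabla H\|_\infty^2+\frac1{r^2}+\frac{\|v^k\|_4^2+\|\nabla v^k\|_2}r\Big).
$$
We use Lemma 2.1(d) again, the bound $\int\phi|v^k|^2\le Cr^{-1}\|v^k\|_4^2$, and (18). For $\tau\le r^2$ we get
$$
\int_0^\tau\!\!\int\phi|u^k|^2\le C\int\phi|G_0^k-H|^2+C\tau\|\nabla H\|_\infty^2+C(1+Y)^2\frac{\sqrt\tau}r. \tag{20}
$$
The choice $H=0$, $\tau=r^2$ gives $\|u^k\|_{\mathcal C,\infty}\le C(A)$. Now take $H=e^{\sigma\Delta}G_0$, and let $k\to\infty$, then $\tau\to0$, then $\sigma\to0$. This gives
$$
\lim_{\tau\to0}\limsup_{k\to\infty}\int_0^\tau\!\!\int\phi|u^k|^2=0. \tag{21}
$$

*Passage to the limit.* By Ascoli's theorem, a subsequence converges with all derivatives, locally uniformly in $t>0$, to a field $u$. By (21), it also converges in $L^2_{loc}([0,\infty)\times\mathbb R^2)$.

We can now pass to the limit in (1). For $s\ge t/2$, we use dominated convergence. For $s\le t/2$, we use the $L^2_{loc}$ convergence, and we control the spatial tails by the Carleson bound and the $|x|^{-3}$ decay of the kernel. So $u$ is a solution with datum $u_0$. It inherits (19), the $X_\infty$ bound and the first bound in (18). Theorem 2 is proved. ∎

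### 2.5 Uniqueness and behaviour for large times

We prove Theorem 1. Let $v_0\in L^2$, and let $u$ be the solution just constructed. The first assertion of (4) follows from (6), (8) and Lemma 2.1(a).

*Uniqueness.* The sequence $v_0^k$ converges in $L^2$. So there is $T_0>0$ with $\|e^{t\Delta}u_0^k\|_{X_{T_0}}\le C\epsilon_0$ for all $k$. Theorem A and uniqueness give $\|u^k\|_{X_{T_0}}\le C\epsilon_0$, and the same bound holds for $u$. Since $u$ is bounded away from $t=0$, it belongs to $\mathcal E$ when $\epsilon_0$ is small. By Theorem B it is unique in $\mathcal E$. In particular, it does not depend on the splitting of $u_0$.

*Eventual smallness.* By (7), (8) and (3), the fields $h^k=\partial_tv^k-\Delta v^k$ are bounded in $L^2(\mathbb R^+;\dot H^{-1})$. Along a subsequence they converge weakly to some $h$. Then, for every $t$,
$$
v^k(t)\rightharpoonup v(t):=e^{t\Delta}v_0+\int_0^te^{(t-s)\Delta}h(s)\,ds\quad\text{in }L^2,\qquad \|u(t)-v(t)\|_*\le C\|w_0\|_* .
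$$
For $t>t_1$, the energy estimate for the heat equation gives
$$
\|v(t)\|_2\le\|e^{(t-t_1)\Delta}v(t_1)\|_2+\|h\|_{L^2(t_1,\infty;\dot H^{-1})}.
$$
Letting $t\to\infty$ and then $t_1\to\infty$, we find $\|v(t)\|_2\to0$. Hence
$$
\limsup_{t\to\infty}\|u(t)\|_*\le C\|w_0\|_*. \tag{22}
$$
If $u_0\in\overline{\mathcal S}$, we can take $w_0$ arbitrarily small, because $\mathbb P$ is bounded on $L^2$ and on $\partial BMO$. Thus $\|u(t)\|_*\to0$. Then (3) and (19) give $\sqrt t\|u(t)\|_\infty\to0$, which proves (5).

*Convergence to $W$.* The difference $y=u-W$ solves $y=e^{t\Delta}v_0-B(u,y)-B(y,W)$. We have
$$
\|B(u,z)(t)+B(z,W)(t)\|_2\le C\int_0^t\frac{\|u(s)\|_\infty+\|W(s)\|_\infty}{\sqrt{t-s}}\,\|z(s)\|_2\,ds. \tag{23}
$$
The map $z\mapsto B(u,z)+B(z,W)$ therefore has norm at most $1/2$ both on $X_{T_0}$ and on $L^\infty(0,T_0;L^2)$. Its Neumann series shows that $y\in L^\infty(0,T_0;L^2)$. Repeating this on short intervals, where $u$ and $W$ are bounded, we see that $y$ is locally bounded in $L^2$.

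By (22), Theorem A and uniqueness, $\|u(t_1+\cdot)\|_{X_\infty}\le C\epsilon_0$ for some $t_1$. Put $m(t)=\|y(t_1+t)\|_2$. Applying (23) from time $t_1$ gives
$$
m(t)\le\|e^{t\Delta}y(t_1)\|_2+C\epsilon_0\int_0^1\frac{m(\sigma t)}{\sqrt{\sigma(1-\sigma)}}\,d\sigma .
$$
For small $\epsilon_0$, this first shows that $m$ is bounded. It then gives $\limsup m\le\frac12\limsup m$, so $m(t)\to0$. ∎

## 3 General data in $\partial BMO$

### 3.1 Statement

One would like every datum in $\partial BMO$ to have a solution that is regular where the datum is, and bounded in $\partial BMO$. This is false.

**Theorem 3.** *There is an absolute constant $K_0$ for which the following hold.*

(i) *For every $m$, there is $u_0\in C_c^\infty$ with $\|u_0\|_*\le K_0$ and $\|S(1)u_0\|_*\ge m$.*

(ii) *Let $\gamma_j\ge1$, $j\in\mathbb Z$, tend to infinity as $j\to-\infty$. There is $u_0$, bounded with all its derivatives, with $\|u_0\|_*\le K_0$ and $\|(u_0)_j\|_2\le\gamma_j$ for all $j$, whose unique solution in $\mathcal E$ satisfies $\limsup_{t\to\infty}\|u(t)\|_*=\infty$.*

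(iii) *There is $u_0\in C^\infty$ with $\|u_0\|_*\le K_0$ such that, for every $T>0$, no solution in $X_T$ has a vorticity that is continuous up to $t=0$.*

Thus Theorem 1 fails if $\epsilon_0$ is replaced by $K_0$. Moreover, the classical solution can be unbounded as soon as the dyadic energies of the datum are allowed to grow, however slowly.

Part (i) is a planar version of Palasek's theorem [19], and the mechanism of repeated squaring is his. We implement it by a weak compactness argument.

### 3.2 Norm growth

**Lemma 3.1.** *Let $V\in H^\infty$ be divergence free, let $a\in C_c^\infty$ be scalar, let $e$ be a unit vector, and put $\theta=e^\perp$. Set $h_N=N^{-2}a\cos(Ne\cdot x)$ and $U_N=\nabla^\perp\Delta h_N$. As $N\to\infty$,*
$$
S(1)(V+U_N)\rightharpoonup S(1)\Big(V-\tfrac14\mathbb P\operatorname{div}(a^2\theta\otimes\theta)\Big)\quad\text{weakly in }L^2 .
$$

*Proof.* We have $U_N=Na\,\theta\sin(Ne\cdot x)+O(1)$, with fixed compact support. The remainder has gradient $O(N)$. Put $U=e^{-N^2t}U_N$. Since $\theta\cdot e=0$,
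$$
\|\nabla U\|_\infty+\|(\Delta+N^2)U\|_2+\|U\cdot\nabla U\|_2\le C(a)N^2e^{-N^2t}.
$$
The right-hand side is bounded in $L^1(\mathbb R^+)$. Let $u=S(t)(V+U_N)$. Then $y=u-U$ solves
$$
\partial_ty-\Delta y+\mathbb P(u\cdot\nabla y+y\cdot\nabla U)=(\Delta+N^2)U-\mathbb P(U\cdot\nabla U),\qquad y(0)=V .
$$
By the energy estimate, $y$ is bounded in $L^\infty L^2\cap L^2\dot H^1$. Also $\partial_ty$ is bounded in $L^2(t_1,1;H^{-1})$ for each $t_1>0$. By the Aubin–Lions lemma, a subsequence converges in $L^2_{loc}([0,1]\times\mathbb R^2)$, and weakly in $L^2$ at time $1$.

We pass to the limit in the weak formulation for $u$. We have $U_N\to0$ in $\mathcal D'$ and $U\to0$ in $L^1L^2$, so the terms containing a single factor $U$ or $U_N$ disappear. For a smooth matrix field $\Phi(t,x)$,
$$
\int_0^1\langle U\otimes U,\Phi\rangle\,dt\longrightarrow\tfrac14\langle a^2\theta\otimes\theta,\Phi(0)\rangle .
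$$
The limit of $y$ is therefore the Leray solution with datum $V-\frac14\mathbb P\operatorname{div}(a^2\theta\otimes\theta)$. By its uniqueness, the whole sequence converges. ∎

*Proof of Theorem 3(i).* Let $\mathcal F_K$ be the set of divergence free fields $\operatorname{div}F$, where $F\in C_c^\infty$ is symmetric and $\|F\|_\infty\le K$. Such fields have $\partial BMO$ norm at most $CK$. Note that
$$
\nabla^\perp\Delta h=\operatorname{div}\big(\nabla\otimes\nabla^\perp h+\nabla^\perp\otimes\nabla h\big).
$$
In particular, $U_N\in\mathcal F_{2\|a\|_\infty}$ for large $N$.

Fix a radial function $h\in C_c^\infty$, $h\neq0$. Choose a field $\varphi\in C_c^\infty$ with $\langle e^\Delta\nabla^\perp\Delta h,\varphi\rangle=1$. The datum $U=(m+2)\nabla^\perp\Delta h$ has radial vorticity, so it evolves by the heat equation. It belongs to some $\mathcal F_K$ and satisfies
$$
\langle S(1)U,\varphi\rangle>m+1. \tag{24}
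$$

We claim that if (24) holds for some $U=\operatorname{div}F\in\mathcal F_K$, then it holds for an element of $\mathcal F_{24\sqrt K}$. Let $(\theta_1,\theta_2)$ be the canonical basis and $(\theta_3,\theta_4)$ its rotation by $\pi/4$. Up to a scalar function times the identity,
$$
-4F=f_1(\theta_1\otimes\theta_1-\theta_2\otimes\theta_2)+f_2(\theta_3\otimes\theta_3-\theta_4\otimes\theta_4),\qquad |f_1|,|f_2|\le4K .
$$
Take a cutoff $0\le\chi\le1$ equal to $1$ on the support of $F$. Set $a_{1,2}=\chi\sqrt{5K\pm f_1}$ and $a_{3,4}=\chi\sqrt{5K\pm f_2}$. Since $\mathbb P$ annihilates gradients,
$$
U=-\frac14\sum_{l=1}^4\mathbb P\operatorname{div}(a_l^2\theta_l\otimes\theta_l),\qquad \|a_l\|_\infty\le3\sqrt K .
$$
By Lemma 3.1, we can replace these four terms, one after the other, by waves in $\mathcal F_{6\sqrt K}$, while keeping the strict inequality (24). This proves the claim.

The iterates of $K\mapsto24\sqrt K$ tend to $576$. So (24) holds for some $U^m=\operatorname{div}F^m\in\mathcal F_{600}$. Since $|\langle f,\varphi\rangle|\le C(\varphi)\|f\|_*$ and $m$ is arbitrary, (i) follows. ∎

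### 3.3 Superposition of the examples

**Lemma 3.2.** *Let $U\in C_c^\infty$ be divergence free and let $M\ge1$. There is $R=R(U,M)$ with the following property. Suppose that a solution $u$ satisfies $\|u\|_{X_1}+\|u_0\|_*\le M$, that $u_0=U$ on $D(0,R)$, and that its vorticity $\omega$ is continuous up to $t=0$. Then*
$$
|\langle u(1)-S(1)U,\varphi\rangle|\le1 .
$$

*Proof.* We first bound $\omega$ near the origin. Put $z_0=2M+4$. For the four coordinate directions $e$, define
$$
z_e=\frac{R/2-x\cdot e}{\sqrt t},\qquad \beta_e=\frac{2M}t\,e^{z_0-z_e}.
$$
Since $|u|\le M/\sqrt t$,
$$
(\partial_t+u\cdot\nabla-\Delta)\beta_e\ge\frac{\beta_e}t\Big(\frac{z_e}2-2-M\Big)\ge0\qquad\text{where }z_e\ge z_0 .
$$
Consider the shrinking square on which all four $z_e$ are at least $z_0$. On its lateral boundary, $\sum_e\beta_e\ge2M/t\ge|\omega|$. The maximum principle gives $|\omega|\le\|\operatorname{curl}U\|_\infty+\sum_e\beta_e$ in this square. For large $R$, it follows that $|\omega|\le\|\operatorname{curl}U\|_\infty+1$ on $[0,1]\times D(0,R/4)$.

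Let $E$ be the fundamental solution of $\Delta$, smoothly truncated to $D(0,1)$. Then $\Delta E=\delta_0-\psi$ with $\psi\in C_c^\infty$, and $u=\psi*u+\nabla^\perp E*\omega$. Theorem A gives $\|u(t)\|_*\le C(M)$. Hence $|u|\le C(U,M)$ on $[0,1]\times D(0,R/4-1)$.

Suppose that the lemma fails for a sequence of solutions with $R\to\infty$. Their data converge to $U$ in $\mathcal S'$. A subsequence converges locally uniformly for $0<t\le1$. By the bound just proved, it also converges in $L^2_{loc}$ up to $t=0$. As in Section 2.4, the limit is a solution with datum $U$. It is bounded, so it equals $S(t)U$. This is a contradiction. ∎

*Proof of Theorem 3(ii) and (iii).* Given scales $\lambda_m>0$ and numbers $M_m\ge1$, choose $R_m\ge R(U^m,M_m)$ so large that $\operatorname{supp}F^m\subset D(0,R_m)$. Choose points $x_m$ such that the discs $D(x_m,R_m/\lambda_m)$ are disjoint and escape to infinity. Set
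$$
u_0=\sum_{m\ge1}\lambda_mU^m(\lambda_m(x-x_m))=\operatorname{div}\sum_{m\ge1}F^m(\lambda_m(x-x_m)).
$$
This field is smooth, and $\|u_0\|_*\le K_0$ for an absolute $K_0$.

Let $u$ be a solution whose vorticity is continuous up to $t=0$, and put $t_m=\lambda_m^{-2}$. Apply Lemma 3.2 and (24) to $\lambda_m^{-1}u(t_mt,x_m+x/\lambda_m)$. We obtain, for a fixed $c>0$,
$$
\|u\|_{X_{t_m}}+K_0\le M_m\quad\Longrightarrow\quad \min\big(\|u(t_m)\|_*,\ \sqrt{t_m}\,\|u(t_m)\|_\infty\big)\ge cm. \tag{25}
$$

For (iii), take $\lambda_m=M_m=m$. If $u\in X_T$, the hypothesis of (25) holds for all large $m$. Its conclusion then contradicts $u\in X_T$.

For (ii), take $\lambda_m=2^{-j_m}$ with $j_m\to\infty$. The $j$-th dyadic part of the $m$-th term of $u_0$ has $L^2$ norm at most $C_m2^{-|j+j_m|}$. If $j_m$ is large enough, this is at most $2^{-m}\gamma_j$ for every $j$, and the $m$-th term has $C^m$ norm at most $2^{-m}$. So $u_0$ has the required properties.

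Let $u$ be its global solution from [13]. Its vorticity is bounded by an absolute constant. By (1) and (3),
$$
\|u(t)\|_*\le K_0+C\int_0^t\|u\|_\infty^2\,ds\le K_0+C\int_0^t\|u\|_*\,ds .
$$
Gronwall's lemma, (3) and parabolic smoothing give $\|u\|_{X_T}\le\Psi(T)$, for a function $\Psi$ that does not depend on the choices made. We may therefore fix $M_m=\Psi(t_m)+K_0$ before choosing $R_m$ and $x_m$. Then (25) gives $\|u(t_m)\|_*\ge cm$, with $t_m\to\infty$. ∎

## 4 Conclusion

We summarize the results according to the datum.

- If $u_0\in\overline{\mathcal S}$, the solution is unique in $\mathcal E$, bounded in $\partial BMO$, and tends to zero.
- If $u_0$ is within $\epsilon_0$ of $L^2$, the solution is unique in $\mathcal E$ and bounded. It approaches a Koch–Tataru solution in $L^2$.
- If $u_0$ is within $\epsilon_0$ of $\dot B^0_{2,\infty}$, there is a global solution in $X_\infty$, bounded in $\partial BMO$. We do not prove uniqueness in this case.
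- For general $u_0\in\partial BMO$, the classical solution can be unbounded, or can fail to exist in any $X_T$. We obtain no rate of growth. Theorem 3 does not exclude solutions that are singular at $t=0$, such as those of [5].

## 5 Appendix: a maximum principle and the operator $L$

**Lemma 5.1.** *Let $N\in C([t_1,T];C_0(\mathbb R^2))$ be $C^1$ in time on $[t_1,T)$, with $N(t_1,\cdot)\le\ell$ for some $\ell>0$. Let $h\ge0$ be continuous and integrable on $[t_1,T)$. Suppose that $\partial_tN(t,x)\le h(t)$ whenever $x$ is a maximum point of $N(t,\cdot)$ and $N(t,x)\ge\ell$. Then $N(T,\cdot)\le\ell+\int_{t_1}^Th$.*

*Proof.* Let $\sigma>0$. Suppose that $N$ reaches $\ell+\int_{t_1}^th+\sigma(1+t-t_1)$ at a first time $t<T$. At the point of contact, $\partial_tN\ge h(t)+\sigma$, contrary to the hypothesis. Now let $t\to T$ and $\sigma\to0$. ∎

*Proof of Lemma 2.1.* (a) Riesz transforms are bounded on $BMO$, which gives the first claim. They also allow us to write $w_0=\nabla^\perp\psi$ with $\|\psi\|_{BMO}\le C\|w_0\|_*$. By Fefferman and Stein [10], $\psi=g_0+R_1g_1+R_2g_2$ modulo constants, with $\sum\|g_i\|_\infty\le C\|\psi\|_{BMO}$.

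(b) Both estimates follow from $\|\Delta_jLG\|_\infty\le C\min(2^j\|G\|_\infty,\,2^{-j}\|\nabla^2G\|_\infty)$.

(c) This is the $L^1$ case of A. P. Calderón's commutator estimate [3]. We derive it from the Coifman–Meyer theorem [7], which states that a bilinear symbol with $|\partial^\beta\sigma(\xi,\zeta)|\le C_\beta(|\xi|+|\zeta|)^{-|\beta|}$ for all $\beta$ defines a bounded map $L^2\times L^2\to L^1$.

Let $m$ be an entry of the symbol of $L^*$. Take blocks $\Delta_j$ with spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$, and expand $[m(D),b]f$ over the pairs $(\Delta_ib,\Delta_jf)$. The bilinear symbol is $m(\xi+\zeta)-m(\zeta)$, where $\xi$ is the frequency of $b$.

For $i\le j-3$ we have $|\xi|\le|\zeta|/2$. The symbol equals $\xi\cdot\int_0^1\nabla m(\zeta+s\xi)\,ds$. These pairs thus sum to a Coifman–Meyer operator applied to $(\nabla b,f)$.

For $i\ge j+3$ we have $|\zeta|\le|\xi|/2$. By Euler's identity, the symbol equals
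$$
\xi\cdot\frac{\xi\,m(\xi+\zeta)}{|\xi|^2}-\sum_k\xi\cdot\frac{\xi\,\zeta_k}{|\xi|^2}\,\partial_km(\zeta).
$$
These pairs sum to Coifman–Meyer operators applied to $(\nabla b,f)$ and to $(\nabla b,(\partial_km)(D)f)$. The multiplier $\partial_km$ is bounded.

For $|i-j|\le2$, note that $m(D)$ has norm at most $C2^j$ on $L^1$ or $L^2$ functions with spectrum in $|\xi|\le2^{j+4}$. These pairs contribute at most
$$
C\sum_{|i-j|\le2}2^i\|\Delta_ib\|_2\|\Delta_jf\|_2\le C\|\nabla b\|_2\|f\|_2 .
$$

(d) Let $\rho=\Gamma_\tau(x-\cdot)^{1/2}$, so that $\|\nabla\rho\|_2^2=C/\tau$. By (c) and duality, $\|[L,\rho]G\|_2\le C\|\nabla\rho\|_2\|G\|_\infty$. Hence
$$
\|\rho LG\|_2\le\|L(\rho G)\|_2+\|[L,\rho]G\|_2\le C\|\rho\nabla G\|_2+C\tau^{-1/2}\|G\|_\infty .
$$
Squaring gives the result. ∎
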